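\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\vvirg}{, \dots ,}
\newcommand{\contract}{\mathbin{\lrcorner}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmR}{\mathrm{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Waring decompositions of monomials plus powers}
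\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Waring rank of $g+\lambda\ell^d$ for every monomial $g$, in any number of variables, every linear form $\ell$ and every scalar $\lambda$, and we decide when the minimal decomposition is unique. For $g=(x_0\cdots x_n)^k$ we also compute the rank after adding $s$ powers: arbitrary ones in a sharp range, and general ones for $s$ up to a constant times $k^n$. Along the way, we find the smallest length of a non-minimal irredundant decomposition of any monomial.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Waring rank} $\rmR(f)$ of a complex form $f$ of degree $d$ is the least number of $d$-th powers of linear forms having $f$ in their span. Geometrically, it is the least number of points of the Veronese variety whose span contains $[f]$. An expression of $f$ with exactly $\rmR(f)$ powers is a minimal \emph{Waring decomposition}.

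The rank of a general form is known \cite{AH95}, but there are few explicit families for which it has been computed. Monomials are the basic example. Throughout the paper we set
\[
g=x_0^{d_0}\cdots x_n^{d_n},\qquad d=d_0+\cdots+d_n,\qquad r=(d_1+1)\cdots(d_n+1),\qquad \kappa=\frac{d_0!\cdots d_n!}{d!},
\]
where $n\geq1$ and $1\leq d_0\leq\cdots\leq d_n$. One has $\rmR(g)=r$ by \cite{CCG12}. The minimal decompositions of $g$ are complete intersections \cite{BBT13}, and the linear forms which occur in them are described in \cite[Thm.~3.3]{CCO17}.

Chiantini, Gesmundo and Marziali \cite{CGM25} studied how the rank changes when one power is added to a monomial. Their main result gives the rank of $(x_0x_1x_2)^k+\lambda\ell^{3k}$ for $k\geq2$, and shows that the minimal decomposition is unique if no coefficient of $\ell$ vanishes. They also treat $(x_0x_1)^k$ and $x_0x_1x_2$, and they obtain the rank for $(x_0\cdots x_n)^k$ when no coefficient of $\ell$ vanishes. Our first result solves the problem with no restriction on the number of variables, the exponents or the linear form.

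\begin{theorem}\label{thm: main}
Let $f=g+\lambda\ell^d$, where $\ell=a_0x_0+\cdots+a_nx_n\neq0$ and $\lambda\neq0$.
\begin{enumerate}[\rm(1)]
\item Suppose $a_i=0$ for some $i$ with $d_i=d_0$. If $2d_j+1\geq d$ for every $j$ with $a_j\neq0$, then $\rmR(f)=r$. Otherwise $\rmR(f)=r+1$.
\item Suppose $a_i\neq0$ for every $i$ with $d_i=d_0$. Then $\rmR(f)\in\{r-1,r\}$, and the value is as follows.
\begin{enumerate}[\rm(a)]
\item If the exponents are $(k\vvirg k)$, then $\rmR(f)=r-1$ if and only if $\lambda$ equals
\[
\lambda_0(\ell)=-\frac{\kappa}{(k+1)^n(a_0\cdots a_n)^k}.
\]
\item If the exponents are $(k\vvirg k,k+1)$ and $a_n\neq0$, then $\rmR(f)=r$ for exactly $k$ values of $\lambda$, namely
\[
\lambda=-\frac{\kappa}{(k+1)^{n-1}(k+2-\theta)\,a_0^{d_0}\cdots a_n^{d_n}},
\]
where $\theta$ is a critical value of the polynomial $1+t+\cdots+t^{k+1}$.
\item In all remaining cases, $\rmR(f)=r-1$ for every $\lambda\neq0$.
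\end{enumerate}
\end{enumerate}
The minimal decomposition of $f$ is unique in case {\rm(2a)} if $\lambda=\lambda_0(\ell)$ or $(n-1)k\geq2$. It is also unique if $g=x_0^kx_1^{k+1}$ and $\rmR(f)=r-1$. In every other case $f$ has infinitely many minimal decompositions.
\end{theorem}

Theorem~\ref{thm: main} is proved in Section~\ref{sec: one power}. If $\ell$ is allowed to involve a further variable, then $f$ is a sum of coprime monomials in suitable coordinates, and its rank is $r+1$ by \cite{CCG12}. Besides those of \cite{CGM25}, some cases where $\ell$ is a variable were known. Binary binomials are treated in \cite{BM21}. The rank of binomials whose apolar ideal is a complete intersection is computed in \cite{BCMS26}, which covers $g+\lambda x_n^d$ for $2d_n+1\geq d$; see \cite{BS26} for the minimal decompositions of such forms.

Next we add several powers to $g=(x_0\cdots x_n)^k$. Call two linear forms with all coefficients nonzero \emph{conjugate} if, up to a scalar, one is obtained from the other by multiplying its coefficients by $(k+1)$-th roots of unity. Consider summands $\lambda_1\ell_1^d\vvirg\lambda_s\ell_s^d$. If all coefficients of $\ell_i$ are nonzero, give $\ell_i$ weight $2$ when $\lambda_i=\lambda_0(\ell_i)$ and weight $1$ otherwise. Let $\nu$ be the largest total weight of the $\ell_i$ in one conjugacy class; thus $\nu=0$ if every $\ell_i$ has a zero coefficient.

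\begin{theorem}\label{thm: several}
Let $n\geq2$ and $f=(x_0\cdots x_n)^k+\lambda_1\ell_1^d+\cdots+\lambda_s\ell_s^d$, where the points $[\ell_i]$ are distinct and all $\lambda_i\neq0$. Then
\[
\rmR(f)=(k+1)^n+s-\nu
\]
under either of the following assumptions:
\begin{enumerate}[\rm(a)]
\item $2s\leq(n-1)k+\nu$;
\item $k\geq6$, the points $[\ell_i]$ are general, and $2s\leq\binom{n+\lfloor k/2\rfloor-2}{n}$.
\end{enumerate}
In case {\rm(b)}, let $s_0$ be the number of indices with $\lambda_i=\lambda_0(\ell_i)$. If $s_0=0$, then $\nu=1$ and $f$ has exactly $s$ minimal decompositions. If $s_0>0$, then $\nu=2$ and $f$ has exactly $s_0$ minimal decompositions.
\end{theorem}

The proof is in Section~\ref{sec: several}. The inequality in (a) is sharp, see Remark~\ref{rmk: sharp}. For fixed $n$, the range in (b) has the optimal order of magnitude $k^n$, because no form has rank larger than $\binom{n+d}{n}=O(k^n)$. We do not determine the optimal constant.

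As in \cite{CGM25}, these questions lead to non-minimal decompositions of the monomial itself. By \cite[Thm.~1.2]{CGM25}, for $k\geq2$ the monomial $(x_0x_1x_2)^k$ has no irredundant decomposition of length $r+1$. We use the following sharp version for all monomials, proved in Section~\ref{sec: monomials}.

\begin{theorem}\label{thm: gap}
Every non-minimal decomposition of $g$ with nonzero coefficients has length at least $r+\max\{1,d-2d_n\}$, and $g$ has an irredundant decomposition of exactly this length.
\end{theorem}

The proofs in \cite{CGM25} rest on liaison and Hilbert--Burch matrices of points in $\bbP^2$. We work instead with the bilinear form defined by the coefficients of a decomposition, which is available in every dimension.

\section{Preliminaries}

Let $V$ be the complex vector space with basis $x_0\vvirg x_n$, let $X_0\vvirg X_n$ be the dual basis, and let $S=\Sym V^*=\bbC[X_0\vvirg X_n]$. A \emph{decomposition} of $f\in S^dV$ is an expression
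\[
f=\sum_{z\in\bbZ}w_z\ell_z^d,
\]
where $\bbZ\subseteq\bbP V$ is a finite set, $z=[\ell_z]$, and \emph{all $w_z$ are nonzero}. Its length is $\#\bbZ$. Two decompositions are equal if they have the same summands, and we often denote a decomposition by its set of points. It is \emph{irredundant} if $f$ is not in the span of a proper subset of the powers $\ell_z^d$; equivalently, these powers are linearly independent.

\subsection{Apolarity theory}
The ring $S$ acts on $\Sym V$ by differentiation, written $F\contract f$, and $\Ann(f)\subseteq S$ is the annihilator of $f$. For instance, $\Ann(g)=(X_0^{d_0+1}\vvirg X_n^{d_n+1})$. We use two classical facts, see \cite[Lemma~1.15 and Sec.~1.3]{IK99}. By the Apolarity Lemma, $f$ lies in the span of the $d$-th powers of the points of $\bbZ$ if and only if $I(\bbZ)\subseteq\Ann(f)$. By Sylvester's theorem, the annihilator of a nonzero binary form of degree $d$ is generated by two coprime forms whose degrees add up to $d+2$.

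For $F\in S_d$ put $\langle f,F\rangle=\frac1{d!}F\contract f$. This is a perfect pairing, and $\langle\ell^d,F\rangle=F(\ell)$. We express it in the affine chart $X_0=1$. Let $T=\bbC[X_1\vvirg X_n]$ and
\[
M=X_1^{d_1}\cdots X_n^{d_n},\qquad m=\deg M=d-d_0.
\]
Let $B\subseteq T$ be the graded subspace spanned by the monomials dividing $M$, so that $\dim B=r$. For $F\in T$, let $c(F)$ be the coefficient of $M$ in $F$.

Given a decomposition $\bbZ$, let $\bbZ^\circ$ be the set of its points with $X_0\neq0$. We regard them as points $z\in\bbC^n$, with $\ell_z=x_0+z_1x_1+\cdots+z_nx_n$. Suppose that $\bbZ$ is a decomposition of $g+p$, where $p$ is a form not involving $x_0$. The homogenization in degree $d$ of $F\in T_{\leq d-1}$ is a multiple of $X_0$, and pairing it with $g+p$ gives
\begin{equation}\label{eqn: moments}
\sum_{z\in\bbZ^\circ}w_zF(z)=\kappa\,c(F)\qquad\text{for all }F\in T_{\leq d-1}.
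\end{equation}
Similarly, a sum of powers with $\bbZ=\bbZ^\circ$ equals $g$ if and only if the equality in \eqref{eqn: moments} holds for all $F\in T_{\leq d}$.

\subsection{Hilbert functions of sets of points}
For a finite set $\bbZ\subseteq\bbP V$, let $h_\bbZ(t)=\codim I(\bbZ)_t$ and $Dh_\bbZ(t)=h_\bbZ(t)-h_\bbZ(t-1)$. The number $h_\bbZ(t)$ is also the dimension of the span of the $t$-th powers of the points of $\bbZ$. The following properties are standard; see \cite{Chi19} for an introduction.
\begin{itemize}
\item The function $h_\bbZ$ increases strictly until it reaches $\#\bbZ$. Hence a nontrivial linear relation among $t$-th powers involves at least $t+2$ points.
\item If $\bbY\subseteq\bbZ$, then $Dh_\bbY\leq Dh_\bbZ$.
\item Let $\bbY\subseteq\bbC^n$ have ideal $I\subseteq T$, and let $\gr I$ be the ideal spanned by the top degree forms of the elements of $I$. Then $Dh_\bbY(t)=\dim(T/\gr I)_t$.
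\end{itemize}

\subsection{Complete intersections and residues}
For $q\geq1$, a \emph{$q$-system} is a sequence of polynomials
\[
F_i=X_i^{d_i+1}-\phi_i\in T,\qquad \deg\phi_i\leq d_i+1-q,\qquad i=1\vvirg n.
\]
These form a Gr\"obner basis for any degree order. Hence $T=B\oplus(F_1\vvirg F_n)$, and the remainder $\overline F\in B$ of a polynomial $F$ has degree at most $\deg F$. Define $\rho(F)=c(\overline F)$ and $\Jac=\det(\partial F_i/\partial X_j)$. The system is \emph{reduced} if it has $r$ distinct zeros.

The functional $\rho$ is the global residue of the system, and the next lemma is a form of the Euler--Jacobi formula, see \cite{CDS96}. We include the short proof.

\begin{lemma}\label{lem: residue}
For every $q$-system, $\rho=c$ on $T_{\leq m+q-1}$. If the system is reduced, with zero set $\bbY$, then
\[
\rho(F)=\sum_{y\in\bbY}\frac{F(y)}{\Jac(y)}\qquad\text{for all }F\in T.
\]
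\end{lemma}

\begin{proof}
Clearly $\rho=c$ on $B$. A monomial $X_i^{d_i+1}N$ of degree at most $m+q-1$ is congruent to $\phi_iN$, which has degree less than $m$. So both $\rho$ and $c$ vanish on it.

If the system is reduced, then $\rho(F)=\sum_yu_yF(y)$ for some scalars $u_y$. Fix $y\in\bbY$ and write $F_i=\sum_jC_{ij}(X_j-y_j)$, where $C_{ii}-X_i^{d_i}$ and the $C_{ij}$ with $j\neq i$ have degree less than $d_i$. Then $\det C$ is $M$ plus terms of lower degree, so $\rho(\det C)=1$. At any other point $y'\in\bbY$, the matrix $C(y')$ annihilates $y'-y$, so $\det C(y')=0$. Finally $\det C(y)=\Jac(y)$. Thus $u_y\Jac(y)=1$.
\end{proof}

\section{Decompositions of monomials}\label{sec: monomials}

This section proves Theorem~\ref{thm: gap}. We begin with a result on sets of points satisfying \eqref{eqn: moments}. Its first part is the lower bound of \cite{CCG12}, written in affine coordinates.

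\begin{proposition}\label{prop: dichotomy}
Let $\bbY\subseteq\bbC^n$ be finite and let $\Lambda(F)=\sum_{y\in\bbY}w_yF(y)$, with all $w_y\neq0$. Suppose that $\Lambda=\kappa c$ on $T_{\leq e}$, where $e=m+q-1$ and $q\geq1$. Then:
\begin{enumerate}[\rm(i)]
\item $Dh_\bbY(t)\geq\dim B_t$ for all $t$; in particular $\#\bbY\geq r$;
\item either $\bbY$ is the zero set of a reduced $q$-system and $\Lambda=\kappa\rho$, or
\[
\#\bbY\geq r+\max\{1,e-2d_n\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I\subseteq T$ be the ideal of $\bbY$, and consider the bilinear form $(F,G)\mapsto\Lambda(FG)$ on $T$. Since the $w_y$ are nonzero, its kernel is $I$. If $F$ has degree $t$ and $N$ is a monomial of degree $t$ dividing $M$, then $F\cdot M/N$ has degree $m\leq e$, so
\begin{equation}\label{eqn: coefficient}
\Lambda(F\cdot M/N)=\kappa\cdot(\text{coefficient of $N$ in $F$}).
\end{equation}
Taking $F\in I$ shows that $\gr I\subseteq(X_1^{d_1+1}\vvirg X_n^{d_n+1})$, which proves (i). Moreover, the graded $T$-module
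\[
K=(X_1^{d_1+1}\vvirg X_n^{d_n+1})/\gr I
\]
has dimension $\#\bbY-r$ as a vector space.

By \eqref{eqn: coefficient}, a nonzero element of $B$ of degree $t$ is not orthogonal to $B_{m-t}$. In particular the form is nondegenerate on $B$. So for each $i$ there is a unique $\phi_i\in B$ such that $F_i=X_i^{d_i+1}-\phi_i$ is orthogonal to $B$. Put $u_i=e-d_i-1$. By hypothesis $X_i^{d_i+1}$ is orthogonal to $T_{\leq u_i}$. Hence $\phi_i$ is orthogonal to $B_{\leq u_i}$, and therefore
\[
\deg\phi_i\leq m-u_i-1=d_i+1-q.
\]
Thus $F_1\vvirg F_n$ is a $q$-system. The product of $\phi_i$ with an element of $T_{\leq u_i}$ has degree less than $m$, so $\Lambda$ vanishes on it. It follows that $F_i$ is orthogonal to $B+T_{\leq u_i}+I$.

If every $F_i$ lies in $I$, then $\#\bbY\geq r$ forces $I=(F_1\vvirg F_n)$. In this case $\Lambda=\kappa\rho$, because the two functionals agree on $B$ and vanish on $I$.

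If some $F_i$ is not in $I$, then $B+T_{\leq u_i}+I\neq T$. This implies $K_t\neq0$ for some $t>u_i$. Indeed, otherwise $T_t=B_t+(\gr I)_t$ for all $t>u_i$, and induction on the degree would give $T=B+T_{\leq u_i}+I$. So $K$ is nonzero in some degree $t\geq e-d_n$. As $K$ is generated in degrees at most $d_n+1$, it is nonzero in every degree $t'$ with $d_n+1\leq t'\leq e-d_n$. We conclude that $\dim K\geq\max\{1,e-2d_n\}$.
\end{proof}

As a first consequence we recover the results of \cite{CCG12,BBT13}, together with the coefficients of the decompositions.

\begin{proposition}\label{prop: minimal}
We have $\rmR(g)=r$, and the minimal decompositions of $g$ are exactly the expressions
\[
g=\sum_{y\in\bbY}\frac{\kappa}{\Jac(y)}\,\ell_y^d,
\]
where $\bbY$ is the zero set of a reduced $(d_0+1)$-system.
\end{proposition}

\begin{proof}
For $q=d_0+1$ we have $m+q-1=d$, so these identities hold by Lemma~\ref{lem: residue}. Reduced systems exist, for instance $F_i=X_i^{d_i+1}-1$. Conversely, \eqref{eqn: moments} and Proposition~\ref{prop: dichotomy}(i) give $\#\bbZ^\circ\geq r$ for every decomposition $\bbZ$ of $g$. If $\#\bbZ=r$, then $\bbZ=\bbZ^\circ$ and Proposition~\ref{prop: dichotomy}(ii) applies with $e=d$.
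\end{proof}

Lowering $q$ by one, we find all forms not involving $x_0$ that can be added to $g$ without raising the rank.

\begin{proposition}\label{prop: hyperplane}
Let $p\in\bbC[x_1\vvirg x_n]_d$. Then $\rmR(g+p)\geq r$, and equality holds if and only if
\begin{equation}\label{eqn: square}
X_i^{d_i+1}X_j^{d_j+1}\contract p=0\qquad\text{for all }i,j=1\vvirg n.
\end{equation}
In that case $g+p$ has infinitely many minimal decompositions, all contained in the chart $X_0\neq0$.
\end{proposition}

\begin{proof}
By \eqref{eqn: moments} and Proposition~\ref{prop: dichotomy} with $q=d_0$, every decomposition of $g+p$ has at least $r$ points in the chart. If it has length $r$, it is the zero set of a reduced $d_0$-system, with coefficients $\kappa/\Jac(y)$.

By Lemma~\ref{lem: residue}, a reduced $d_0$-system gives a decomposition of $g+p$ in this way if and only if $\kappa\rho(F)=\langle p,F\rangle$ for all monomials $F\in T_d$. As $d>m$, every such monomial has the form $X_i^{d_i+1}N$, and $\rho(X_i^{d_i+1}N)=\rho(\phi_iN)=c(\phi_iN)$. So the condition reads
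\begin{equation}\label{eqn: top degree}
\kappa\,c(\phi_iN)=\langle p,X_i^{d_i+1}N\rangle\qquad\text{for all $i$ and all monomials }N\in T_{d-d_i-1}.
\end{equation}
The left side vanishes when $N$ does not divide $M$. Hence \eqref{eqn: square} is necessary.

Conversely, assume \eqref{eqn: square}. For $\gamma\in\bbC^n$ define
\[
\phi_i=\gamma_i+\frac1\kappa\sum_N\langle p,X_i^{d_i+1}N\rangle\,\frac MN,
\]
where $N$ runs over the monomials of degree $d-d_i-1$ dividing $M$. Each $M/N$ has degree $d_i+1-d_0\geq1$. So we obtain a $d_0$-system, and it satisfies \eqref{eqn: top degree} for every $\gamma$. As $\gamma$ varies, the zero schemes of these systems are the fibers of one polynomial map $\bbC^n\to\bbC^n$. By generic smoothness the general fiber is reduced, which gives infinitely many decompositions of length $r$.
\end{proof}

The extremal decompositions in Theorem~\ref{thm: gap} come from Proposition~\ref{prop: hyperplane} and from exchanging points along a line. The latter is a familiar source of second decompositions, see for instance \cite{BB12}.

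\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Let $\bbZ$ be a decomposition of $g$ with $\#\bbZ>r$. For the lower bound we may assume $d\geq2d_n+2$. If $\bbZ=\bbZ^\circ$, apply Proposition~\ref{prop: dichotomy} with $e=d$. If $\bbZ\neq\bbZ^\circ$ and $\#\bbZ^\circ>r$, apply it with $e=d-1$ to get $\#\bbZ\geq\#\bbZ^\circ+1\geq r+d-2d_n$.

Suppose finally that $\#\bbZ^\circ=r$, and let $p=-\sum_{z\in\bbZ\setminus\bbZ^\circ}w_z\ell_z^d$. Then $\bbZ^\circ$ is a decomposition of $g+p$ of length $r$. Choose $i\geq1$ such that $X_i$ is nonzero at some point of $\bbZ\setminus\bbZ^\circ$. By Proposition~\ref{prop: hyperplane}, $X_i^{2d_i+2}\contract p=0$. This is a nontrivial relation among the $(d-2d_i-2)$-th powers of the points of $\bbZ\setminus\bbZ^\circ$. Hence there are at least $d-2d_i\geq d-2d_n$ such points, and the lower bound is proved.

We now show that the bound is attained.

\underline{Case $d\leq2d_n+1$}. By Proposition~\ref{prop: hyperplane}, $g+x_n^d$ has a decomposition $\bbY$ of length $r$ in the chart $X_0\neq0$. So $\bbY\cup\{[x_n]\}$ is a decomposition of $g$ of length $r+1$. Applying $X_0$ to a linear relation among its powers gives a relation among the $(d-1)$-th powers of $\bbY$. This is trivial, since $h_\bbY(d-1)\geq h_\bbY(m)=r$. Hence the decomposition is irredundant.

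\underline{Case $d\geq2d_n+2$}. Here $n\geq2$. Let $\bbX$ be the minimal decomposition defined by $F_i=X_i^{d_i+1}-1$. The line $L=\{X_0=\cdots=X_{n-1}\}$ contains $d_n+1$ points of $\bbX$. Let $b$ be the sum of the corresponding summands, regarded as a binary form. Its annihilator has no nonzero element of degree $t\leq d_n$, since this would give a relation among the $(d-t)$-th powers of at most $d_n+1$ points. By Sylvester's theorem, $\Ann(b)$ is generated by coprime forms of degrees $d_n+1$ and $d+1-d_n$.

Thus $\Ann(b)_{d+1-d_n}$ has no base points, and its general element defines a set $\bbY\subseteq L$ of $d+1-d_n$ distinct points, disjoint from $\bbX$. By apolarity, $b$ is a combination of their $d$-th powers. The two expressions of $b$ give a nontrivial relation on a set of $d+2$ points, so no coefficient is zero. Therefore $(\bbX\setminus L)\cup\bbY$ is a decomposition of $g$ of length $r+d-2d_n$.

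For $z\in\bbX\setminus L$, the form of degree $d$
\[
X_0^{d_0}\prod_{i=1}^n\frac{X_i^{d_i+1}-X_0^{d_i+1}}{X_i-z_iX_0}
\]
vanishes on $\bbX\setminus\{z\}$ but not at $z$. It also vanishes on $L$, being divisible by $X_i-X_0$ for some $1\leq i<n$. So a relation among the powers in the new decomposition can only involve $\bbY$. Since $\#\bbY\leq d+1$, it is trivial.
\end{proof}

\section{A monomial plus one power}\label{sec: one power}

By Proposition~\ref{prop: minimal}, deciding whether $\lambda\ell^d$ cancels a summand of $g$ amounts to prescribing the value of a Jacobian. This mostly reduces to a question in one variable.

\begin{lemma}\label{lem: univariate}
Let $1\leq i\leq n$ and $a\in\bbC$. Let $\mathcal F$ be the set of square-free polynomials $F=t^{d_i+1}-\phi(t)$ with $\deg\phi\leq d_i-d_0$ and $F(a)=0$.
\begin{enumerate}[\rm(i)]
\item If $d_i=d_0$ and $a\neq0$, then $\mathcal F=\{t^{d_i+1}-a^{d_i+1}\}$.
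\item If $d_i\geq d_0+1$, all but finitely many complex numbers occur as $F'(a)$ with $F\in\mathcal F$.
\item If $d_i\geq d_0+2$, every nonzero number occurs as $F'(a)$ for infinitely many $F\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Let $Q=(t^{d_i+1}-a^{d_i+1})/(t-a)$. For (ii), take $F=(t-a)(Q-\beta)$. Then $F'(a)=Q(a)-\beta$, and $F$ is square-free unless $\beta=Q(a)$ or $\beta$ is a critical value of $Q$. For (iii), fix $u\neq0$ and take
\[
F=(t-a)\bigl(Q-Q(a)+u-\beta(t-a)\bigr).
\]
Then $F'(a)=u$, and $F$ is square-free unless $\beta$ is one of the finitely many critical values of the nonconstant rational function $(Q-Q(a)+u)/(t-a)$.
\end{proof}

\begin{lemma}\label{lem: critical}
The polynomial $P=1+t+\cdots+t^{k+1}$ has exactly $k$ critical values, all different from $k+2$.
\end{lemma}

\begin{proof}
Consider $(t-1)(P-\theta)=t^{k+2}-\theta t+\theta-1$. A multiple root satisfies $(k+2)t^{k+1}=\theta$, and hence also $(k+1)\theta t=(k+2)(\theta-1)$. These equations force $\theta\neq0$ and $t\neq0$, and they determine $t$ from $\theta$. The second derivative does not vanish at $t\neq0$. So for each $\theta$ there is at most one multiple root, and it is double. Therefore $P'$ has $k$ simple roots, at which $P$ takes distinct values. For $\theta=k+2$ the double root is $t=1$, so $P-\theta$ is square-free.
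\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In case (1), permute the variables of exponent $d_0$ so that $a_0=0$. For $p=\lambda\ell^d$, condition \eqref{eqn: square} says that $d_i+d_j+2>d$ whenever $a_ia_j\neq0$. Equivalently, $2d_j+1\geq d$ whenever $a_j\neq0$. If this holds, Proposition~\ref{prop: hyperplane} gives $\rmR(f)=r$ and infinitely many minimal decompositions. Otherwise it gives $\rmR(f)\geq r+1$. Then adding $\lambda\ell^d$ to the infinitely many minimal decompositions of $g$ gives infinitely many decompositions of $f$ of length $r+1$.

In case (2), the statement depends only on $\lambda\ell^d$, so we may assume $a_0=1$. Let $a=(a_1\vvirg a_n)$, and call a reduced $(d_0+1)$-system \emph{admissible} if it vanishes at $a$. By Lemma~\ref{lem: univariate} there are admissible systems with $F_i\in\bbC[X_i]$ for all $i$. We call them \emph{split}; such systems are also used in \cite{CCO17}. Distinct split systems have distinct zero sets, and they satisfy $\Jac(a)=\prod_iF_i'(a_i)$.

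By Proposition~\ref{prop: minimal}, every admissible system gives a decomposition of $f$ of length at most $r$. On the other hand $\rmR(f)\geq\rmR(g)-1=r-1$. The decompositions of $f$ of length $r-1$ correspond bijectively to the minimal decompositions of $g$ having $-\lambda\ell^d$ as a summand. These are the zero sets of the admissible systems with
\begin{equation}\label{eqn: jacobian}
\Jac(a)=-\kappa/\lambda.
\end{equation}
We distinguish three cases according to the exponents.

\underline{Exponents $(k\vvirg k)$}. The only admissible system is $F_i=X_i^{k+1}-a_i^{k+1}$, and $\Jac(a)=(k+1)^n(a_1\cdots a_n)^k$. Hence $\rmR(f)=r-1$ exactly when $\lambda=\lambda_0(\ell)$, and the minimal decomposition is then unique. Apart from the value of $\lambda_0(\ell)$, this is \cite[Prop.~3.1]{CGM25}.

Let $\lambda\neq\lambda_0(\ell)$ and $(n-1)k\geq2$. By Theorem~\ref{thm: gap}, $g$ has no decomposition of length $r+1$. So every decomposition of $f$ of length $r$ contains $[\ell]$. Subtracting $\lambda\ell^d$ from it gives a decomposition of $g$ on the same $r$ points, which must be the one defined by the admissible system. This proves uniqueness.

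Let $\lambda\neq\lambda_0(\ell)$ and $(n-1)k\leq1$, that is, $n=1$ or $(n,k)=(2,1)$. Then $(n+1)r>\dim S^dV$. So every nonempty fiber of the map $V^r\to S^dV$ sending $(\ell_1\vvirg\ell_r)$ to $\sum\ell_i^d$ has positive dimension. A minimal decomposition accounts for finitely many points of the fiber over $f$, so there are infinitely many of them.

\underline{Exponents $(k\vvirg k,k+1)$}. Let $Q=(X_n^{k+2}-a_n^{k+2})/(X_n-a_n)$. The $(k+1)$-systems vanishing at $a$ are
\[
F_i=X_i^{k+1}-a_i^{k+1}\quad(1\leq i<n),\qquad F_n=(X_n-a_n)(Q-\beta)+\sum_{i=1}^{n-1}\beta_i(X_i-a_i),
\]
with $\beta,\beta_i\in\bbC$. They satisfy
\[
\Jac(a)=(k+1)^{n-1}(a_1\cdots a_{n-1})^k\bigl((k+2)a_n^{k+1}-\beta\bigr).
\]
So \eqref{eqn: jacobian} determines $\beta$, with $\beta\neq(k+2)a_n^{k+1}=Q(a_n)$, and leaves the $\beta_i$ free.

Suppose $Q-\beta$ is square-free. Then the system is reduced when all $\beta_i=0$, hence also for general $\beta_i$. So $\rmR(f)=r-1$. Different choices of the $\beta_i$ give different zero sets, because the corresponding polynomials $F_n$ differ by a nonzero element of $B$. Thus $f$ has one minimal decomposition if $n=1$ and infinitely many if $n\geq2$.

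Suppose $Q-\beta$ has a multiple root. The equations $F_1\vvirg F_{n-1}$ define $(k+1)^{n-1}$ lines. Each contains at most $k+2$ zeros of $F_n$, and the one through $a$ contains fewer. So the system is never reduced, and $\rmR(f)=r$. The infinitely many split admissible systems now give infinitely many minimal decompositions of $f$.

If $a_n=0$, then $Q-\beta=X_n^{k+1}-\beta$ with $\beta\neq0$, which is square-free. If $a_n\neq0$, write $X_n=a_nt$ and $\beta=\theta a_n^{k+1}$. Then $Q-\beta$ has a multiple root exactly when $\theta$ is a critical value of $1+t+\cdots+t^{k+1}$. Now \eqref{eqn: jacobian} and Lemma~\ref{lem: critical} give the $k$ values of $\lambda$ in (2b).

\underline{All other exponents}. Either $d_n\geq d_0+2$, or $n\geq2$ and $d_{n-1}=d_n=d_0+1$. Apply Lemma~\ref{lem: univariate}(iii) to $F_n$ in the first case, and Lemma~\ref{lem: univariate}(ii) to $F_{n-1}$ and $F_n$ in the second. In both cases every nonzero number equals $\prod_iF_i'(a_i)$ for infinitely many split admissible systems. So $\rmR(f)=r-1$, with infinitely many minimal decompositions.
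\end{proof}

\section{A monomial plus several powers}\label{sec: several}

In this section $n\geq2$ and $g=(x_0\cdots x_n)^k$, so $r=(k+1)^n$ and $d=(n+1)k$. Write $\sigma(u)=\dim S_u=\binom{n+u}{n}$. Part (a) of Theorem~\ref{thm: several} will follow from Theorem~\ref{thm: gap}. For part (b), we show that a decomposition of $g$ through $j\geq2$ general points has length at least $r+2j$. In the next three statements we assume $k\geq6$ and set
\[
v=\lfloor k/2\rfloor-1,\qquad t=k+1+v.
\]
Note that $2v\leq k$ and $2t\leq3k\leq d$.

\begin{lemma}\label{lem: doubling}
Every decomposition $\bbZ$ of $g$ satisfies
\[
\#\bbZ-r\geq2\bigl(\dim\Ann(g)_t/I(\bbZ)_t-\sigma(v)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bbX$ be a minimal decomposition of $g$, so that $Dh_\bbX(u)=\dim B_u$. By Proposition~\ref{prop: dichotomy}(i) we have $Dh_\bbZ\geq Dh_{\bbZ^\circ}\geq Dh_\bbX$. Hence $E=h_\bbZ-h_\bbX$ is nondecreasing.

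Let $\alpha=\codim\Ann(g)_t$. This is the rank of the pairing between $S_t$ and $S_{d-t}$ given by
\[
\langle g,FG\rangle=\sum_{z\in\bbZ}w_zF(\ell_z)G(\ell_z).
\]
The right side is a nondegenerate bilinear form on $\bbC^{\#\bbZ}$, restricted to subspaces of dimensions $h_\bbZ(t)$ and $h_\bbZ(d-t)$. Sylvester's rank inequality gives
\[
\#\bbZ\geq h_\bbZ(t)+h_\bbZ(d-t)-\alpha.
\]
We have $\Ann(g)=I(\bbX)+(X_0^{k+1})$, and $X_0$ vanishes nowhere on $\bbX$. Hence $h_\bbX(t)=\alpha+h_\bbX(v)=\alpha+\sigma(v)$. Moreover $d-t=nk-v-1$ and $\dim B_u=\dim B_{nk-u}$, so $h_\bbX(d-t)=r-\sigma(v)$. Substituting,
\[
\#\bbZ-r\geq E(t)+E(d-t)\geq2E(t).
\]
Finally $I(\bbZ)\subseteq\Ann(g)$, so $E(t)=\dim\Ann(g)_t/I(\bbZ)_t-\sigma(v)$.
\end{proof}

\begin{lemma}\label{lem: numerical}
If $1\leq\tau\leq v$ and $2j\leq\sigma(v-1)$, then $\sigma(v)-\sigma(v-\tau)\geq\min\{j,2\sigma(\tau)-1\}$.
\end{lemma}

\begin{proof}
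Let $\Delta=\sigma(v)-\sigma(v-\tau)$ and suppose $\Delta<j$. Put $D\sigma(u)=\binom{n-1+u}{n-1}$. From
\[
\tfrac nv\,\sigma(v-1)=D\sigma(v)\leq\Delta<\tfrac12\sigma(v-1)
\]
we get $v>2n$, so $v\geq5$. Moreover
\[
\frac12<\frac{\sigma(v-\tau)}{\sigma(v)}=\prod_{i=1}^n\Bigl(1-\frac\tau{v+i}\Bigr)\leq\Bigl(1-\frac\tau{v+2}\Bigr)^2,
\]
which gives $3\tau\leq v+1$. It follows that $v\geq2\tau+1$ and $v-\tau\geq3$. Hence $v-\tau+i+1\geq2(i+1)$ for $1\leq i\leq\tau$, with strict inequality for $i=1$. Since $n\geq2$, the ratio $D\sigma(u)/(u+1)$ is nondecreasing in $u$. Therefore
\[
\Delta=\sum_{i=1}^\tau D\sigma(v-\tau+i)>2\sum_{i=1}^\tau D\sigma(i)=2\sigma(\tau)-2.\qedhere
\]
\end{proof}

We now make the generality assumption precise. Consider the spaces of forms
\[
S_u\qquad\text{and}\qquad X_0^{k+1}S_u\oplus X_1^{k+1}S_u,\qquad u=0\vvirg v.
\]
A finite set $\bbY\subseteq\bbP V$ is \emph{general} if it avoids the coordinate hyperplanes and every subset $\bbY'\subseteq\bbY$ imposes $\min\{\#\bbY',\dim U\}$ independent conditions on each space $U$ in this list. This is a nonempty open condition, and it passes to subsets. Taking $u=0$ shows that no two points of a general set are conjugate.

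The proof below uses the uniqueness argument for rational interpolation with errors, known from the decoding algorithm of Welch and Berlekamp \cite{WB86}. We apply it to the function $(X_1/X_0)^{k+1}$ on the points of a decomposition.

\begin{proposition}\label{prop: general points}
Let $\bbZ$ be a decomposition of $g$ containing a general set $\bbY$ of $j\geq2$ points, where $2j\leq\sigma(v-1)$. Then $\#\bbZ\geq r+2j$.
\end{proposition}

\begin{proof}
Let $\varepsilon=\dim\Ann(g)_t/I(\bbZ)_t-\sigma(v)$. By Lemma~\ref{lem: doubling}, it suffices to show $\varepsilon\geq j$. Let $W$ be the kernel of the map
\[
S_v\oplus S_v\to\Ann(g)_t/I(\bbZ)_t,\qquad(G,H)\mapsto GX_1^{k+1}-HX_0^{k+1}.
\]
Then $\varepsilon\geq\sigma(v)-\dim W$, so we may assume $W\neq0$.

If $(G,H)$ and $(G',H')$ lie in $W$, then $(GH'-G'H)X_0^{k+1}\in I(\bbZ)$. So $GH'-G'H$ vanishes on $\bbZ^\circ$. By Proposition~\ref{prop: dichotomy}(i), no nonzero form of degree at most $k$ vanishes on $\bbZ^\circ$. Since $2v\leq k$, we get $GH'=G'H$. Divide a nonzero pair in $W$ by the greatest common divisor of its entries, and call the result $(G_0,H_0)\in S_\tau\oplus S_\tau$, where $0\leq\tau\leq v$. By unique factorization, every element of $W$ is a multiple of $(G_0,H_0)$ by a form of degree $v-\tau$.

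Let $\Phi=G_0X_1^{k+1}-H_0X_0^{k+1}$, which is nonzero because $\tau\leq k$. Let $\bbZ'\subseteq\bbZ$ be the set of points where $\Phi$ does not vanish. Then $W=I(\bbZ')_{v-\tau}\cdot(G_0,H_0)$, and so
\begin{equation}\label{eqn: epsilon}
\varepsilon\geq\sigma(v)-\sigma(v-\tau)+h_{\bbZ'}(v-\tau).
\end{equation}
Since $\bbY$ is general, $\Phi$ vanishes on at most $2\sigma(\tau)-1$ of its points. So $\bbZ'$ contains at least $j-2\sigma(\tau)+1$ points of $\bbY$.

Suppose $\tau\geq1$. If $\sigma(v)-\sigma(v-\tau)\geq j$, we are done by \eqref{eqn: epsilon}. Otherwise Lemma~\ref{lem: numerical} gives $\sigma(v)-\sigma(v-\tau)\geq2\sigma(\tau)-1$. By generality,
\[
h_{\bbZ'}(v-\tau)\geq\min\{\sigma(v-\tau),\,j-2\sigma(\tau)+1\}.
\]
Then \eqref{eqn: epsilon} yields $\varepsilon\geq\min\{\sigma(v),j\}=j$.

Suppose $\tau=0$. Then $\bbZ'$ contains at least $j-1\geq1$ points of $\bbY$, so $h_{\bbZ'}(v-1)\geq j-1$. The identity $\Phi\contract g=0$ is a nontrivial relation among the $(d-k-1)$-th powers of the points of $\bbZ'$. Hence $h_{\bbZ'}(v-1)\leq h_{\bbZ'}(d-k-1)<\#\bbZ'$, and $h_{\bbZ'}$ increases strictly from degree $v-1$ to degree $v$. By \eqref{eqn: epsilon}, $\varepsilon\geq h_{\bbZ'}(v)\geq j$.
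\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: several}]
Adding $\sum_i\lambda_i\ell_i^d$ and collecting proportional terms is a bijection from the decompositions of $g$ to those of $f$. For a decomposition $\bbZ$ of $g$, let $j$ be the number of points $[\ell_i]$ in $\bbZ$. Let $j'\leq j$ be the number of those whose summand is $-\lambda_i\ell_i^d$. The corresponding decomposition of $f$ has length
\begin{equation}\label{eqn: length}
\#\bbZ+s-j-j'.
\end{equation}
By Proposition~\ref{prop: minimal}, the minimal decompositions of $g$ are supported exactly on the conjugacy classes, and the summand at $[\ell]$ is $-\lambda_0(\ell)\ell^d$. For these, $j+j'$ is the total weight of the class. So the least value of \eqref{eqn: length} over the minimal decompositions of $g$ is $r+s-\nu$.

Now let $\bbZ$ be non-minimal, so that $\#\bbZ\geq r+(n-1)k$ by Theorem~\ref{thm: gap}. In case (a), the length \eqref{eqn: length} is at least $r+(n-1)k-s\geq r+s-\nu$, as required.

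In case (b) we have $\#\bbZ\geq r+2j$. This follows from Proposition~\ref{prop: general points} if $j\geq2$, and from $(n-1)k\geq2$ if $j\leq1$. So the length \eqref{eqn: length} is at least $r+s$. The $\ell_i$ lie in $s$ distinct conjugacy classes, so $\nu=1$ if $s_0=0$ and $\nu=2$ otherwise. In particular $r+s>r+s-\nu$. Hence the minimal decompositions of $f$ correspond exactly to the classes of weight $\nu$. There are $s$ of these if $s_0=0$, and $s_0$ otherwise.
\end{proof}

\begin{remark}\label{rmk: sharp}
The inequality in Theorem~\ref{thm: several}(a) is sharp. Let $\gamma=(n-1)k\geq2$, and consider the decomposition $(\bbX\setminus L)\cup\bbY$ of length $r+\gamma$ from the proof of Theorem~\ref{thm: gap}. The set $\bbY$ is a general member of a linear system of projective dimension $\gamma+1$ on $L$. So it contains $\gamma+1$ general points of $L$, and these are pairwise non-conjugate. Choose $s\leq\gamma+1$ of them and let $-\lambda_i\ell_i^d$ be their summands. Then $\nu\leq2$ and $\rmR(f)\leq r+\gamma-s$. For these forms, the formula $\rmR(f)=r+s-\nu$ fails as soon as $2s>\gamma+\nu$, and in particular for $s=\lfloor\gamma/2\rfloor+2$.
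\end{remark}

\begin{thebibliography}{BCMS26}

\bibitem[AH95]{AH95}
J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[BB12]{BB12}
E.~Ballico and A.~Bernardi, \emph{Decomposition of homogeneous polynomials with low rank}, Math. Z. \textbf{271} (2012), 1141--1149.

\bibitem[BBT13]{BBT13}
W.~Buczy\'nska, J.~Buczy\'nski, and Z.~Teitler, \emph{Waring decompositions of monomials}, J. Algebra \textbf{378} (2013), 45--57.

\bibitem[BCMS26]{BCMS26}
M.~Bhat, E.~Carlini, S.~K. Masuti, and R.~Sebastian, \emph{Waring rank of certain complete intersection forms}, arXiv:2610.18346 (2026).

\bibitem[BM21]{BM21}
L.~Brustenga i Moncus\'i and S.~K. Masuti, \emph{The Waring rank of binary binomial forms}, Pacific J. Math. \textbf{313} (2021), 327--342.

\bibitem[BS26]{BS26}
M.~Bhat and R.~Sebastian, \emph{On the variety of sum of powers of certain complete intersection forms}, arXiv:2610.21544 (2026).

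\bibitem[CCG12]{CCG12}
E.~Carlini, M.~V. Catalisano, and A.~V. Geramita, \emph{The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra \textbf{370} (2012), 5--14.

\bibitem[CCO17]{CCO17}
E.~Carlini, M.~V. Catalisano, and A.~Oneto, \emph{Waring loci and the Strassen conjecture}, Adv. Math. \textbf{314} (2017), 630--662.

\bibitem[CDS96]{CDS96}
E.~Cattani, A.~Dickenstein, and B.~Sturmfels, \emph{Computing multidimensional residues}, in: Algorithms in Algebraic Geometry and Applications, Progr. Math. 143, Birkh\"auser, 1996, 135--164.

\bibitem[CGM25]{CGM25}
L.~Chiantini, F.~Gesmundo, and S.~Marziali, \emph{Waring decompositions of special binomials}, arXiv:2512.13805 (2025).

\bibitem[Chi19]{Chi19}
L.~Chiantini, \emph{Hilbert functions and tensor analysis}, in: Quantum Physics and Geometry, Lect. Notes Unione Mat. Ital. 25, Springer, 2019, 125--151.

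\bibitem[IK99]{IK99}
A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[WB86]{WB86}
L.~R. Welch and E.~R. Berlekamp, \emph{Error correction for algebraic block codes}, U.S. Patent 4,633,470 (1986).

\end{thebibliography}

\end{document}
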